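# On the tautological ring of moduli spaces of sheaves on an Enriques surface

Claude

*Autonomous unpublished manuscript*

Let $S$ be a complex Enriques surface, $\omega$ its canonical bundle and $\pi:X\to S$ its K3 cover. We call $S$ *generic* if $\operatorname{Pic}X=\pi^*\operatorname{Pic}S$; this holds for a very general $S$. Fix a polarization, and let $M$ be the moduli space of stable sheaves on $S$ with given rank $r\ge0$, determinant and Euler characteristic. We assume throughout that

$$r\ \text{ is odd, or }\ c_1\ \text{ is not divisible by 2 in }\operatorname{Num}(S).\tag{$*$}$$

The *tautological ring* $R(M)\subset H^*(M,\mathbf Q)$ is the subalgebra generated by the Künneth components of the Chern character of a universal sheaf. With the normalization given below, it is defined even when there is no universal sheaf. Since $S$ has no odd rational cohomology, $R(M)$ lies in the even part $H^{\rm ev}(M,\mathbf Q)$.

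For bundles of coprime rank and degree on a curve, the tautological classes generate the cohomology [A–B]. Using the diagonal method of [E–S], Beauville [B] obtained the same conclusion on any smooth projective variety under three hypotheses: (i) the moduli space is smooth and projective; (ii) it has a universal sheaf; (iii) $\operatorname{Ext}^i(E,F)=0$ for $i\ge2$ and for *all pairs* $E,F$ in it. Markman proved generation on K3 and abelian surfaces [M2], and with integer coefficients on Poisson surfaces [M3]. His theorem on symplectic surfaces has been extended to arbitrary Mukai vectors in [D–H–K–S–V].

An Enriques surface is not Poisson. Condition (iii) holds on it in odd rank, but always fails in even rank, because $E\otimes\omega$ then has the same determinant as $E$. In even rank, to our knowledge, generation was known only in degree 2 ([N–Y, cor. 1.4]; see also [Sa]). We determine the tautological ring in all degrees.

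**THEOREM.** — *Assume $(*)$.*

*(a) Suppose that every semistable sheaf $E$ with the given invariants is stable and satisfies $\operatorname{Ext}^2(E,E)=0$. Then*
$$R(M)=H^{\rm ev}(M,\mathbf Q).$$

*(b) Suppose that $S$ is generic. Then $M$ is smooth and, with no further hypothesis, $R(M)$ is the pure part $\bigoplus_p W_{2p}H^{2p}(M,\mathbf Q)$ of the even cohomology.*

Thus (a) requires (iii) only for $E=F$, while (b) dispenses with projectivity, with (ii) and with (iii). The use of the pure part for non-compact spaces follows [M–N]. The restriction to even degrees cannot be removed (remark a) below). We shall prove the theorem in the following more general form.

**PROPOSITION.** — *Let $S$ be generic, let $\sigma$ be a Bridgeland stability condition in the distinguished component $\operatorname{Stab}^\dagger(S)$, and let $v\in K_0(S)$ satisfy $(*)$. The moduli space $M_\sigma(v)$ of $\sigma$-stable objects of class $v$ is smooth, and its tautological ring is the pure part of its even cohomology.*

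Here is the idea in even rank. We realize the moduli space as the deepest Brill–Noether locus in a moduli space $N$ of odd rank. On $N$ there are two determinantal divisors whose difference is 2-torsion. By Hodge theory, a certain relative cohomology of $N$ keeps its Betti numbers when it is twisted by the corresponding local system. The twisted groups vanish in odd degree. This forces the even classes to come from a moduli space of odd rank, where the argument of [B] applies.

Let us first fix notation. Since $CH_0(S)=\mathbf Z$ [B–K–L], the rank, determinant and Euler characteristic identify $K_0(S)$ with $\mathbf Z\oplus\operatorname{Pic}S\oplus\mathbf Z$. Its only nonzero torsion element is $\tau=[\mathcal O]-[\omega]$. The form $\langle v,w\rangle=-\chi(v,w)$ makes $\Lambda=K_0(S)/\tau$ a unimodular lattice of signature $(2,10)$. We have $v^2=c_1^2+r^2-2r\chi$, so $v^2\equiv r \pmod 2$. The word "primitive" refers to $\Lambda$.

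A family $\mathcal E$ of objects parametrized by $B$ defines a homomorphism $\lambda:K_0(S)\to\operatorname{Pic}B$, by $\lambda(x)=\det R\mathrm{Hom}(x,\mathcal E)$. The line bundle $\lambda(\tau)$ has trivial square, and is unchanged if $\mathcal E$ is twisted by a line bundle on $B$. When $B$ is proper it determines an étale double cover, hence a local system of rank one, which we always denote by $L$.

We use the following standard facts about $\operatorname{Stab}^\dagger(S)$ ([N], [N–Y, §3]).

- The central charge has the form $Z=\langle\xi,\cdot\rangle+i\langle\ell,\cdot\rangle$, where $\xi,\ell$ span a positive plane. Small deformations of $Z$ lift to deformations of $\sigma$. Tensoring by $\omega$ preserves stability and phases.
- The walls for a given class $v$ are locally finite, and $M_\sigma(v)$ is open in $M_{\sigma'}(v)$ for all $\sigma'$ near $\sigma$. For a suitable $\sigma$, it contains the moduli space of stable sheaves as an open subset.
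- If $v$ is primitive and $\sigma$ lies on no wall, the semistable objects of numerical class $v$ are stable, and $M_\sigma(v)$ is projective.
- For every $\sigma$, each class of square $-1$ is the class of a semistable object.

Moreover the $\sigma$-semistable objects of a given class and phase have a proper good moduli space, whose points are the polystable objects [A–H–H, §7].

Let $E,F$ be stable of the same phase. By Serre duality $\operatorname{Ext}^i(E,F)$ vanishes for $i\notin\{0,1,2\}$. It vanishes for $i=0$ unless $F\cong E$, and for $i=2$ unless $F\cong E\otimes\omega$. Hence

$$[E]^2\ge-2,\qquad\text{and}\qquad\langle [E],[F]\rangle\ge0\ \text{ unless }F\cong E\text{ or }E\otimes\omega.\tag{1}$$

If $E\cong E\otimes\omega$, then $E$ is a direct image from $X$ [B–M]. On a generic $S$ this contradicts $(*)$. So $M_\sigma(v)$ is smooth, of dimension $v^2+1$.

To normalize the universal object, choose $x\in K_0(S)$ with $\chi(x,v)\ne0$. The objects $E$ equipped with a trivialization of $\det R\mathrm{Hom}(x,E)$ form a gerbe with finite band over the moduli space. This gerbe has the same rational cohomology as the moduli space, and it carries a universal object, which we use to define $R$. The Chern character of any other universal object differs by a factor $e^\eta$, where $\eta$ is proportional to the class $c_1(\lambda(x))$ computed with that object. So $R$ is independent of $x$, and is contained in the ring defined by any universal object. It consists of algebraic classes, hence lies in the pure even part.

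*The proposition implies the theorem.* Restriction to an open subset of a smooth variety is surjective on pure cohomology, which gives (b). For (a), place $S$ in a versal family. Near the given fibre, the relative moduli space is projective and smooth over the base, and consists of stable sheaves. The Künneth components are flat sections of the local system formed by its cohomology. Since generic surfaces are dense in the base, (a) follows from (b).

We now prove the proposition. By the same restriction argument, we may replace $\sigma$ by any sufficiently close stability condition. We assume $M_\sigma(v)\neq\emptyset$. If $v^2<0$, then $v^2=-1$ and $M_\sigma(v)$ is a point by (1), so we assume $v^2\ge0$. Write $v=mv_0$ in $\Lambda$, with $m>0$ and $v_0$ primitive. Then $m$ is odd and $v_0$ satisfies $(*)$.

**LEMMA 1.** — *There exist a stability condition $\sigma_0$ arbitrarily close to $\sigma$, and a $\sigma_0$-stable object $A$ having the same phase $\phi$ as the objects of $M_{\sigma_0}(v)$, such that the class $a\in\Lambda$ of $A$ has the following properties.*

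*(1) We have $a^2=-1$. The integer $k=\langle v,a\rangle$ is at least $2$, and is odd if $r$ is even.*

*(2) The sublattice $\mathbf Zv_0\oplus\mathbf Za$ is primitive, and contains the class of every $\sigma_0$-semistable object of phase $\phi$.*

Write $v_0=(r_0,c,\chi)$ and $g=\gcd(r_0,c)$. For a divisor $\delta$, put $a_0=[\mathcal O(\delta)]$. Then $a_0^2=-1$ and
$$-\langle v_0,a_0\rangle=\chi-c\cdot\delta+r_0\delta^2/2 .$$
If $r_0$ is even, $(*)$ allows us to fix $\delta$ modulo 2 so that this number is odd. In all cases we can also make $(c-r_0\delta)/g$ primitive, since a vector of $\operatorname{Num}(S)$ which is primitive modulo an integer is congruent to a primitive vector. Then $v_0(-\delta)-r_0[\mathcal O]=(0,c-r_0\delta,\chi')$, with $\chi'\equiv\chi \pmod g$, is primitive. So $v_0$ and $a_0$ span a primitive sublattice of rank 2.

Rotate $Z$ so that $Z(v)>0$; thus $v\in\ell^\perp$. The space $\ell^\perp$ has signature $(1,10)$, and $\ell^\perp\cap a_0^\perp$ has signature $(1,9)$. In the latter choose an isotropic vector $e_0$, outside the span of $v$ and $a_0$, with $\langle v,e_0\rangle>0$. The vectors $v$ and $e_0$ lie in the same half of the closed positive cone of $\ell^\perp$. As $\ker Z$ is negative definite, we get $Z(e_0)>0$.

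Rational isotropic lines are dense in the isotropic cone of $a_0^\perp$. Choose an integral isotropic vector $e\in a_0^\perp$ whose direction is close to that of $e_0$. Let a bar denote the image in $\Lambda/\mathbf Zv_0$. Put $a=a_0+\nu e$, where $\nu$ is large, even, and divisible by every prime dividing the nonzero vector $\bar a_0\wedge\bar e$.

Then $a$ satisfies (1), and $k_0=\langle v_0,a\rangle\ge2$. A prime dividing $\bar a$ would divide $\bar a\wedge\bar e=\bar a_0\wedge\bar e$, hence $\nu$, hence $\bar a_0$. So the lattice $\Lambda'=\mathbf Zv_0\oplus\mathbf Za$ is primitive. The plane $\Lambda'_{\mathbf R}$ is close to the span of $v$ and $e_0$, so there is $\ell'$ close to $\ell$ with $\ell'^\perp\cap\Lambda=\Lambda'$. Replacing $\ell$ by $\ell'$ gives $\sigma_0$. It satisfies (2), and its central charge, still denoted by $Z$, is positive on $v$ and $a$.

Let $A$ be a $\sigma_0$-semistable object of class $a$ and phase $\phi$. Since $a^2<0$, one of its stable factors has a class $b=xv_0+ya$ with $\langle b,a\rangle=xk_0-y<0$. We have $0<Z(b)\le Z(a)$. If $x>0$, then $y>0$ and $Z(b)>Z(a)$, which is impossible. If $x<0$, then $y>0$, and $\langle b,v_0\rangle\ge0$ by formula (1). Hence
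$$b^2=x\langle b,v_0\rangle+y\langle b,a\rangle\le-k_0-1<-2,$$
contrary to the same formula. So $x=0$, $b=a$, and $A$ is stable. ∎

From now on $M=M_{\sigma_0}(v)$, and we work in the abelian category of $\sigma_0$-semistable objects of phase $\phi$. The constructions that follow are modelled on the Brill–Noether correspondences for K3 surfaces [M1].

Put $A'=A\otimes\omega$. Since $A$ has odd rank, $[A]-[A']=\tau$. Since $a^2=-1$, the groups $\operatorname{Ext}^1$ between any two of $A,A'$ vanish. Let $G$ be any other stable object, of class $xv_0+ya$. The spaces $\operatorname{Ext}^1(G,A)$ and $\operatorname{Ext}^1(G,A')$ have dimension $\langle [G],a\rangle=xk_0-y\ge0$. As $Z(G)>0$, it follows that $x>0$.

Call an object $E$ *elementary* if exactly one of its Jordan–Hölder factors, say $G$, differs from $A$ and $A'$. Choose $\sigma_+$ close to $\sigma_0$, on no wall for the finitely many classes considered below, and such that $a$ has smaller phase than $v$. An elementary object $E$ is $\sigma_+$-stable if and only if neither $A$ nor $A'$ is a quotient of $E$. This amounts to saying that $E$ is an extension

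$$0\to T\to E\to G\to0,\qquad T=(A\otimes V)\oplus(A'\otimes V'),\tag{2}$$

for which the maps $V^*\to\operatorname{Ext}^1(G,A)$ and $V'^*\to\operatorname{Ext}^1(G,A')$ are injective. Indeed, suppose that $E$ has no quotient $A$ or $A'$, and take $V=\operatorname{Hom}(A,E)$, $V'=\operatorname{Hom}(A',E)$. Then $E/T$ has neither $A$ nor $A'$ as a subobject or as a quotient, so it equals $G$. For an extension (2), the two injectivity conditions say exactly that $\operatorname{Hom}(E,A\oplus A')=0$.

Let $P$ and $P'$ be the $\mathbf P^{k-1}$-bundles over $M$ of lines in $\operatorname{Ext}^1(G,A)$ and in $\operatorname{Ext}^1(G,A')$, with hyperplane classes $h,h'$. Let $p:Y\to M$ be either $P'$ or $P\times_MP'$. The universal extension defines a morphism $\iota:Y\to M_{\sigma_+}(w)$, with $w=v+[A']$ or $w=v+[A]+[A']$ respectively. Its Chern character shows that $\iota^*$ maps tautological classes to polynomials in $h,h'$ with coefficients in $R(M)$. By Riemann–Roch, the Chern classes of the two bundles $\operatorname{Ext}^1$ lie in $R(M)$. Therefore

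$$p_*\iota^*R\bigl(M_{\sigma_+}(w)\bigr)\subset R(M).\tag{3}$$

*We first reduce to the projective case.* Take $Y=P\times_MP'$. The class $w$, equal to $mv_0+2a$ in $\Lambda$, is primitive, satisfies $(*)$, and has square $v^2+4k-4>0$. Thus $M'=M_{\sigma_+}(w)$ is smooth and projective.

Remove from $M'$ the objects which are S-equivalent for $\sigma_0$ to $G\oplus A\oplus A'$ with $G$ strictly semistable. By properness of the good moduli spaces, what remains is an open subset $M''$, and $\iota:Y\to M''$ is proper. It is injective and unramified, because $E$ determines $T$ and $\operatorname{Hom}(T,G)=0$. So it is a closed embedding, of codimension $2k-2$.

The tangent bundle of $M'$ has class $1-R\mathrm{Hom}(\mathcal E,\mathcal E)$. On a fibre $\mathbf P^{k-1}\times\mathbf P^{k-1}$ of $p$, the universal extension has class $G+A(1,0)+A'(0,1)$. The normal bundle of $Y$ therefore restricts to this fibre with total Chern class
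$$\frac{(1-h)^k}{1-h+h'}\cdot\frac{(1-h')^k}{1-h'+h}.$$
Since $h^k=h'^k=0$, each factor is a polynomial of degree $k-1$, with leading term $(-1)^{k-1}\sum_i h^ih'^{\,k-1-i}$. So the Euler class of the normal bundle has degree $k$ on the fibre, and
$$p_*\iota^*\iota_*p^*\gamma=k\gamma\qquad\text{for all }\gamma\in H^*(M,\mathbf Q).$$
If $\gamma$ is pure of even degree, so is the class $\iota_*p^*\gamma$ on $M''$, which therefore extends to $M'$. In view of (3), the proposition for $M'$ implies the proposition for $M$.

We may thus assume that $v$ is primitive, that $v^2>0$, and that $\sigma$ lies on no wall. If $r$ is odd, $E$ and $E\otimes\omega$ have different determinants, so (iii) holds and the proof of [B] applies. Namely, $R\mathrm{Hom}$ is represented on $M\times M$ by a map of two vector bundles which degenerates exactly along the diagonal, in the expected codimension. The Porteous and Riemann–Roch formulas then give $R(M)=H^*(M,\mathbf Q)$.

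*It remains to treat the case where $r$ is even.* We apply lemma 1 with $\sigma_0$ in the chamber of $\sigma$; the integer $k$ is odd. Put
$$u=v+k[A'],\qquad n=u^2+1=v^2+k^2+1 .$$
Then $\langle u,a\rangle=0$ and $n$ is even. For $0\le i\le k$ put
$$N_i=M_{\sigma_+}(u-i[A]),\qquad N_{-i}=M_{\sigma_+}(u-i[A']),\qquad N=N_0 .$$
All these classes are primitive, have positive square and satisfy $(*)$. So $N_i$ is smooth and projective of dimension $n-i^2$, for $|i|\le k$. Its objects have odd rank if $i$ is even, and even rank if $i$ is odd. We have $N_{-k}=M$.

Let $\overline N$ be the good moduli space of $\sigma_0$-semistable objects of class $u$. Adding $A^{\oplus i}$ if $i\ge 0$, or $A'^{\,\oplus(-i)}$ if $i\le 0$, defines morphisms $f_i:N_i\to\overline N$. The automorphism group of a polystable object acts trivially on $\lambda(\tau)$, because $\chi(\tau,\cdot)=0$. Hence $\lambda(\tau)$ descends to $\overline N$ [A, th. 10.3]. We obtain a local system $L$ on $\overline N$ whose pull-back to each $N_i$ is $L$.

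The coefficient of $v$ in $u$ is 1, so every semistable object of class $u$ is elementary. Thus $\overline N$ is the disjoint union of the sets
$$\Sigma_{\alpha,\beta}=\{G\oplus A^{\oplus\alpha}\oplus A'^{\,\oplus\beta}\ :\ G\text{ stable}\}.$$
Write $j=\alpha+\beta$. We have $j\le k$, since no object of numerical class $v$ is strictly semistable. Moreover $\langle [G],a\rangle=j$ and $\dim\Sigma_{\alpha,\beta}=n-j^2$. By (2), the fibre of $f_i$ over a point of $\Sigma_{\alpha,\beta}$ is isomorphic to

$$\operatorname{Gr}(\alpha,j)\times\operatorname{Gr}(\alpha-i,j).\tag{4}$$

It is empty unless $-\beta\le i\le\alpha$.

Let $D$ and $D'$ be the loci in $N$ where $\operatorname{Hom}(A,E)\ne0$ and $\operatorname{Hom}(A',E)\ne0$ respectively. Let $E\in N$ lie over $\Sigma_{\alpha,\beta}$. By Serre duality $\operatorname{Ext}^2(A\oplus A',E)=0$, and we have $\chi(A,E)=0$. In a neighbourhood of $E$, the complexes $R\mathrm{Hom}(A,\mathcal E)$ and $R\mathrm{Hom}(A',\mathcal E)$ are therefore given by square matrices $\Theta,\Theta'$ of sizes $\alpha,\beta$, vanishing at $E$. The equations of $D$ and $D'$ are $\det\Theta=0$ and $\det\Theta'=0$.

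*The map $(\Theta,\Theta')$ to $\operatorname{Mat}_\alpha\times\operatorname{Mat}_\beta$ is smooth at $E$.* Indeed its differential is the natural map $\operatorname{Ext}^1(E,E)\to\operatorname{Ext}^1(T,E)$. The cokernel embeds in $\operatorname{Ext}^2(G,E)$, which is dual to $\operatorname{Hom}(E,G\otimes\omega)=\operatorname{Hom}(G,G\otimes\omega)$. This space is zero because the class of $G$ satisfies $(*)$.

Put $U=N\smallsetminus(D\cup D')$, consider the inclusions $\kappa':U\to N\smallsetminus D$ and $\kappa:N\smallsetminus D\to N$, and set
$$\mathcal K=R\kappa_*\,\kappa'_!\,\mathbf Q_U[n].$$
Locally, up to the shift, $\mathcal K$ is the pull-back of an exterior product: the derived direct image of $\mathbf Q$ from $GL_\alpha$ to $\operatorname{Mat}_\alpha$, times the extension by zero of $\mathbf Q$ from $GL_\beta$ to $\operatorname{Mat}_\beta$. In particular $\mathcal K$ vanishes along $D'$, and its Verdier dual is obtained by exchanging $D$ and $D'$. We regard it as a complex of mixed Hodge modules ([S]; see [T] for the extension of the theory to algebraic spaces such as $\overline N$).

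**LEMMA 2.** — *The complex $Rf_{0*}\mathcal K$ is perverse. Its graded piece of weight $n+i$ is zero for $|i|>k$, and for $|i|\le k$ it is isomorphic to*
$$\mathcal P_i=Rf_{i*}\mathbf Q_{N_i}[n-i^2]\bigl(-\tfrac{i(i+1)}2\bigr).$$

The complex $Rf_{0*}\mathcal K$ vanishes on $\Sigma_{\alpha,\beta}$ if $\beta>0$. Over $\Sigma_{\alpha,0}$ the map $f_0$ is bijective, and the stalk is $H^*(GL_\alpha)[n]$. This lies in degrees at most $\alpha^2-n=-\dim\Sigma_{\alpha,0}$. The same argument applies to the dual complex, which proves perversity.

The fibre (4) has dimension $\alpha\beta+(\alpha-i)(\beta+i)$. Twice this number, added to $\dim\Sigma_{\alpha,\beta}$, gives
$$n-i^2-(\alpha-\beta-i)^2\le\dim N_i .$$
So $f_i$ is semismall, and $\mathcal P_i$ is a pure Hodge module of weight $n+i$. Pure Hodge modules are semisimple. It is therefore enough to prove that $[Rf_{0*}\mathcal K]=\sum_i[\mathcal P_i]$ in the Grothendieck group of mixed Hodge modules. This can be checked on each $\Sigma_{\alpha,\beta}$, after pulling back to the moduli space of the stable objects $G$, which maps bijectively onto it.

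Let $q$ be the class of $\mathbf Q(-1)$. Over this moduli space the fibres (4) form a product of Grassmann bundles. The $q$-binomial theorem gives
$$\sum_i[\mathcal P_i]={j\brack\alpha}_q\ \sum_{i=-\beta}^{\alpha}(-1)^iq^{i(i+1)/2}{j\brack\alpha-i}_q=(-1)^\alpha q^{\alpha(\alpha+1)/2}{j\brack\alpha}_q\ \prod_{s=0}^{j-1}(1-q^{s-\alpha}).$$
If $\beta>0$, the factor with $s=\alpha$ vanishes. If $\beta=0$, we get $\prod_{s=1}^\alpha(1-q^s)$, which is the class of $H^*(GL_\alpha)$. Since the description of $\mathcal K$ by matrices holds Zariski locally, this is the class of $Rf_{0*}\mathcal K$ in both cases. ∎

Let us show that the proposition follows from the vanishing

$$H^d(N,\mathcal K)=0\quad\text{for }d\text{ odd}.\tag{5}$$

The weight filtration gives a spectral sequence which starts from the groups $H^d(\overline N,\mathcal P_i)$ and converges to $H^*(N,\mathcal K)$. The group $H^d(\overline N,\mathcal P_i)$ is pure of weight $n+i+d$, so only the first differential can be nonzero. The lowest piece is $\mathcal P_{-k}$. Hence (5) implies that
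$$d_1:H^{d-1}(\overline N,\mathcal P_{1-k})\to H^d(\overline N,\mathcal P_{-k})=H^{d+n-k^2}(M,\mathbf Q)$$
is surjective for $d$ odd (we omit Tate twists). As $n-k^2$ is odd, the image of $d_1$ contains $H^{\rm ev}(M,\mathbf Q)$.

This differential is induced by a morphism $\mathcal P_{1-k}\to\mathcal P_{-k}[1]$. The inverse image of $f_{-k}(M)$ in $N_{1-k}$ is the projective bundle $p:P'\to M$. By adjunction and proper base change, the morphism corresponds to a morphism
$$Rp_*\mathbf Q_{P'}=\bigoplus_{s=0}^{k-1}\mathbf Q_M[-2s]\longrightarrow\mathbf Q_M[2-2k].$$
For degree reasons it vanishes on all summands but the last. So $d_1=\varepsilon\cdot p_*\iota^*$ for some $\varepsilon\in H^0(M,\mathbf Q)$.

The objects of $N_{1-k}$ have odd rank, so the cohomology of $N_{1-k}$ is tautological. By (3) we get $H^{\rm ev}(M,\mathbf Q)\subset\varepsilon\cdot R(M)$. Comparing dimensions, we conclude that $R(M)=H^{\rm ev}(M,\mathbf Q)$.

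We deduce (5) from the two following lemmas.

**LEMMA 3.** — *For every $d$ we have $\dim H^d(N,\mathcal K)=\dim H^{-d}(N,\mathcal K\otimes L)$.*

**LEMMA 4.** — *Let $w$ be a primitive class satisfying $(*)$, with $w^2>0$, and let $M'$ be its moduli space for a stability condition lying on no wall. If $w$ has odd rank, $H^*(M',L)$ vanishes in odd degrees. If $w$ has even rank, it vanishes in all degrees.*

Indeed, lemma 4 shows that $H^d(\overline N,\mathcal P_i\otimes L)=H^{d+n-i^2}(N_i,L)$ is zero for all $i$ when $d$ is odd. By lemma 2, the same is true of $H^d(N,\mathcal K\otimes L)$. Lemma 3 then gives (5).

*Proof of lemma 3.* The determinants of $\Theta$ and $\Theta'$ define global sections $s,s'$ of $\lambda(A)^{-1}$ and $\lambda(A')^{-1}$. These line bundles differ by $\lambda(\tau)$, so $t=(s/s')^2$ is a rational function on $N$, invertible on $U$. For $c\in\mathbf Q$, let $V_c$ be the local system on $U$ defined by the connection
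$$\nabla_c=d+\frac c2\,\frac{dt}t .$$
Thus $V_0=\mathbf C$ and $V_1=L\otimes\mathbf C$. Put $\mathcal K_c^+=R\kappa_*\kappa'_!V_c[n]$, and define $\mathcal K^-_c$ by exchanging $D$ and $D'$. Then $\mathcal K^+_0=\mathcal K\otimes\mathbf C$, and $\mathcal K_1^-$ is the Verdier dual of $\mathcal K\otimes L\otimes\mathbf C$. We must show that $\mathcal K_0^+$ and $\mathcal K_1^-$ have the same Betti numbers.

For $0<c<1$ and $\alpha>0$, the local systems $\det^{\pm c}$ on $GL_\alpha$ have no cohomology, since $GL_\alpha\cong SL_\alpha\times\mathbf C^*$ as a variety. By the local description of $D$ and $D'$, both $\mathcal K^+_c$ and $\mathcal K^-_c$ are then the extension of $V_c[n]$ by zero:

$$\mathcal K_c^+=\mathcal K_c^-\qquad(0<c<1).\tag{6}$$

Take log resolutions of $(N,D)$ and of $(N,D')$ which are functorial for smooth morphisms, and let $\widehat N$ be their fibre product over $N$. Locally it is a product of resolutions. So it is smooth, and the complement of $U$ is a normal crossing divisor $B=\sum B_i$ in which the inverse images of $D$ and $D'$ have no common component. Write $\operatorname{div}t=2\sum b_iB_i$. These inverse images are the unions of the $B_i$ with $b_i>0$ and with $b_i<0$ respectively.

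On the line bundle $\mathcal F=\mathcal O(\sum l_iB_i)$, the connection $\nabla_c$ has residue $cb_i-l_i$ along $B_i$. Suppose that all these residues lie in $[0,1]$. The logarithmic de Rham complex of $(\mathcal F,\nabla_c)$ then represents the extension of $V_c$ by derived direct image along the components of residue 0, and by zero along those of residue 1. Along the other components the two extensions agree. Since $V_c$ has finite monodromy, the Hodge spectral sequence of this complex degenerates at $E_1$ [E–V, th. 3.2]. Its hypercohomology in degree $d$ therefore has dimension

$$\sum_{x+y=d}h^y\bigl(\widehat N,\Omega^x(\log B)\otimes\mathcal F\bigr).\tag{7}$$

This number depends only on $\mathcal F$, and not on the connection.

Let $\nu>0$ be a common multiple of the $b_i$, and let $c<c'$ be consecutive multiples of $1/\nu$ in $[0,1]$. For each $i$ there is an integer $l_i$ such that $cb_i$ and $c'b_i$ both lie in $[l_i,l_i+1]$. With this choice of $\mathcal F$, the residue of $\nabla_c$ lies in $[0,1)$ if $b_i>0$, and in $(0,1]$ if $b_i<0$. The opposite holds for $\nabla_{c'}$.

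Since $\widehat N\to N$ is proper, the two de Rham complexes have direct images $\mathcal K_c^+[-n]$ and $\mathcal K_{c'}^-[-n]$. By (7), $\mathcal K_c^+$ and $\mathcal K_{c'}^-$ have the same Betti numbers. Using (6) at the intermediate points, we pass from $\mathcal K_0^+$ to $\mathcal K_1^-$ in $\nu$ steps. ∎

*Proof of lemma 4.* We use two results of Nuer and Yoshioka [N–Y, th. 1.2 and 1.3] (see also [Be]), valid under our hypotheses.

- In odd rank, $M'$ is birational to a Hilbert scheme of points of $S$. Its fundamental group is $\mathbf Z/2$, and its canonical bundle has order 2.
- In even rank, the canonical bundle of $M'$ is trivial. An autoequivalence or anti-autoequivalence of $D^b(S)$ induces an isomorphism, outside subsets of codimension at least 2, from $M'$ to a smooth projective moduli space $J$ of stable sheaves of dimension one. The supports of these sheaves have degree 2 on the fibres of an elliptic pencil.

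We also use Batyrev's theorem [Ba]: birational smooth projective varieties with trivial canonical bundle have the same Betti numbers.

In odd rank, we apply it to the universal covers. The cohomology of the universal cover of the Hilbert scheme is a sum of even shifts of tensor products of symmetric powers of direct summands of $H^*(X,\mathbf Q)$ [NW]. It thus vanishes in odd degrees, and so does $H^*(M',L)$.

In even rank, the equivalence fixes $\tau$, the only nonzero torsion class. So the line bundles $\lambda(\tau)$ on $M'$ and on $J$ correspond to each other. Applying Batyrev's theorem to these varieties and to their double covers, we are reduced to proving $H^*(J,L)=0$. By the Leray spectral sequence of the Fitting support map, it suffices to show that $H^*(J_C,L)=0$, where $J_C$ is the fibre over an arbitrary curve $C$ of the linear system. We use a homotopy argument in the spirit of [L–N].

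The curve $C$ has degree 1 on a half-fibre of the pencil, so its class is not divisible by 2 in $\operatorname{Num}(S)$. Hence $C$ has a component $\Gamma$ of odd multiplicity $\mu$ whose class is not divisible by 2. Since $S$ is generic, $\pi^{-1}(\Gamma)$ is irreducible. So $\omega$ is nontrivial on the normalization $B$ of $\Gamma$.

Choose a rational function $g$ on $S$ which induces a finite morphism $C\to\mathbf P^1$, and consider the Cartier divisor $\{g(y)=g(b)\}$ on $C\times B$. Over a dense open subset $B^0$ of $B$, it has a connected component $\Xi$ supported on the graph of $B^0\to C$. Fix $b_0\in B^0$. The line bundles $\mathcal O_C(\Xi_b-\Xi_{b_0})$ have degree zero on every component of $C$, so tensoring by them preserves stability. We obtain a morphism
$$\rho:B^0\times J_C\to J_C,\qquad\rho(b_0,\cdot)=\mathrm{id}.$$

Fix $E\in J_C$. The map $\rho(\cdot,E)$ extends to $B$; let us compute the pull-back of $\lambda(\tau)$. The sheaf $E$ has length $\mu$ at the generic point of $\Gamma$. So the class in $K_0(S\times B)$ of the corresponding family is the sum of a constant class, of $\mu$ times the class of the graph of $B\to S$, and of classes supported on fibres $S\times\{b\}$. The constant class contributes trivially to $\lambda(\tau)$. So do the classes supported on fibres, because $\chi(\tau,\cdot)=0$. The graph contributes $\omega|_B$. As $\mu$ is odd, the pull-back is $\omega|_B$, for every $E$.

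Choose a loop in $B^0$, based at $b_0$, along which the double cover defined by $\omega|_B$ has monodromy $-1$. Through $\rho$ it gives a homotopy from the identity of $J_C$ to itself, along which parallel transport in $L$ is multiplication by $-1$. Hence $-1$ acts as the identity on $H^*(J_C,L)$, and this space is zero. ∎

This completes the proof of the proposition and of the theorem.

*Remarks.* — a) In case (a) of the theorem, with $r$ even, the tautological classes span *exactly half* of the cohomology. Indeed Riemann–Roch gives $\operatorname{ch}(T_M)=\operatorname{ch}(T_M^*)$, since $\omega$ is numerically trivial. The dimension of $M$ is odd, so its topological Euler characteristic is zero, and $\dim H^{\rm odd}(M,\mathbf Q)=\dim R(M)$. In particular the full conclusion of [B] fails if (iii) is assumed only for $E=F$.

b) Suppose that $S$ is generic, that $v$ is primitive of even rank, and that $\sigma$ lies on no wall. Pull-back by $\pi$ maps $M_\sigma(v)$ with degree 2 onto a Lagrangian subvariety of a hyperkähler moduli space $M_X$ of objects on $X$ ([K], [N]). The proposition says that the image of $H^*(M_X,\mathbf Q)\to H^*(M_\sigma(v),\mathbf Q)$ is the whole even cohomology.

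c) We have not treated the classes excluded by $(*)$, for which $r$ and $c_1$ are both even. For these, some of the stable factors $G$ occurring in $\overline N$ satisfy $G\cong G\otimes\omega$, and the local description of $D$ and $D'$ breaks down. We do not know whether the proposition holds for the locus $\operatorname{Ext}^2(E,E)=0$ in that case.

## BIBLIOGRAPHY

[A] J. Alper: *Good moduli spaces for Artin stacks.* Ann. Inst. Fourier 63 (2013).

[A–B] M. Atiyah and R. Bott: *The Yang–Mills equations over Riemann surfaces.* Phil. Trans. R. Soc. London A 308 (1983).

[A–H–H] J. Alper, D. Halpern-Leistner and J. Heinloth: *Existence of moduli spaces for algebraic stacks.* Invent. Math. 234 (2023).

[B] A. Beauville: *Sur la cohomologie de certains espaces de modules de fibrés vectoriels.* Geometry and Analysis (Bombay, 1992), Tata Institute (1995).

[Ba] V. Batyrev: *Birational Calabi–Yau n-folds have equal Betti numbers.* New Trends in Algebraic Geometry, Cambridge Univ. Press (1999).

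[Be] T. Beckmann: *Birational geometry of moduli spaces of stable objects on Enriques surfaces.* Selecta Math. 26 (2020); arXiv:1810.02165.

[B–K–L] S. Bloch, A. Kas and D. Lieberman: *Zero cycles on surfaces with $p_g=0$.* Compositio Math. 33 (1976).

[B–M] T. Bridgeland and A. Maciocia: *Fourier–Mukai transforms for quotient varieties.* J. Geom. Phys. 122 (2017).

[D–H–K–S–V] B. Davison, L. Hennecart, T. Kinjo, O. Schiffmann and E. Vasserot: *Hecke operators on symplectic surfaces and $\chi$-independence.* arXiv:2607.01355.

[E–S] G. Ellingsrud and S. A. Strømme: *Towards the Chow ring of the Hilbert scheme of $\mathbf P^2$.* J. reine angew. Math. 441 (1993).

[E–V] H. Esnault and E. Viehweg: *Lectures on vanishing theorems.* DMV Seminar 20, Birkhäuser (1992).

[K] H. Kim: *Moduli spaces of stable vector bundles on Enriques surfaces.* Nagoya Math. J. 150 (1998).

[L–N] G. Laumon and B. C. Ngô: *Le lemme fondamental pour les groupes unitaires.* Ann. of Math. 168 (2008).

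[M1] E. Markman: *Brill–Noether duality for moduli spaces of sheaves on K3 surfaces.* J. Algebraic Geom. 10 (2001).

[M2] E. Markman: *Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces.* J. reine angew. Math. 544 (2002).

[M3] E. Markman: *Integral generators for the cohomology ring of moduli spaces of sheaves over Poisson surfaces.* Adv. Math. 208 (2007).

[M–N] K. McGerty and T. Nevins: *The pure cohomology of multiplicative quiver varieties.* Selecta Math. 27 (2021).

[N] H. Nuer: *Projectivity and birational geometry of Bridgeland moduli spaces on an Enriques surface.* Proc. London Math. Soc. 113 (2016).

[N–Y] H. Nuer and K. Yoshioka: *MMP via wall-crossing for moduli spaces of stable sheaves on an Enriques surface.* Adv. Math. 372 (2020); arXiv:1901.04848.

[NW] M. Nieper-Wißkirchen: *Twisted cohomology of the Hilbert schemes of points on surfaces.* Doc. Math. 14 (2009).

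[S] M. Saito: *Mixed Hodge modules.* Publ. RIMS 26 (1990).

[Sa] G. Saccà: *Relative compactified Jacobians of linear systems on Enriques surfaces.* Trans. Amer. Math. Soc. 371 (2019); arXiv:1210.7519.

[T] S. Tubach: *Mixed Hodge modules on stacks.* Forum Math. Sigma 13 (2025).
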